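# Minimax and adaptive pointwise density estimation on arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider estimation of a density at a point of a known domain, over pointwise Hölder-type classes. The minimax and adaptive theorems of Bertin and Klutchnikoff assume power-law volume growth and Bernstein–Markov inequalities. We remove all geometric assumptions. On every domain and for every smoothness $s>0$, the minimax rate solves a scalar equation involving a truncated Christoffel function. We also determine the cost of adaptation. Given a bound on the radius of the class, a one-parameter family of estimators adapts to all $s>0$, and every estimator is dominated, up to constants, by a member of this family. The bound on the radius cannot be dropped in general, but it is unnecessary under a weak stability condition. Every domain defined by analytic inequalities is stable, and its rates are explicit. For the connected ladder, we obtain the oscillating minimax rate at every smoothness level.

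## 1. Introduction

**Density estimation at a singular point.** Let $f$ be a density on a known domain $\mathcal D\subset\mathbb R^d$. We estimate its value at a given point from $n$ independent observations. The density is assumed to differ from a polynomial by at most $L\|u\|^s$ at displacement $u$ from that point. On an irregular boundary, the domain governs both the number of nearby observations and the reliability of a polynomial fit.

Bertin, Klutchnikoff and Ouimet (2025) constructed local polynomial estimators for this problem. Bertin and Klutchnikoff (2026), cited below as BK, analysed them through Christoffel functions. Their Theorem 4.3 gives the minimax rate $n^{-s/(2s+d+\nu)}$ when the local volume has order $h^{d+\nu}$ and a pointwise Bernstein–Markov inequality holds. Under a uniform inequality, their Theorem 4.6 gives an adaptive upper bound with $n/\log n$ in place of $n$, without a matching lower bound. They treat an exponential cusp and a connected ladder by separate arguments, the ladder only for $s\le2$. In univariate regression, Gaïffas (2005, 2007) obtained minimax and adaptive rates for regularly varying designs.

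**Truncated Christoffel functions and minimax rates.** Place the target at the origin, and let $\mathcal V$ be the neighbourhood on which smoothness is assumed. Set
$$
I_s(T)=\min\Big\{\int_{\mathcal V}\big(p(u)^2-\|u\|^{2s}\big)_+\,du:\ \deg p<s,\ p(0)=T\Big\}.
$$
On every domain, the minimax risk has the order of the solution $\rho_s(n)$ of $nI_s(\rho)=1$. It is attained by an ordinary polynomial projection on the set where the minimising polynomial exceeds $\|u\|^s$ in absolute value.

This first result is an explicit form of the modulus-of-continuity principle of Donoho and Liu (1991). The lower bound uses a thresholded polynomial, as in the fixed-design theory of Sacks and Ylvisaker (1978) and Armstrong and Kolesár (2018).

**Adaptation and its limits.** Given a bound on $L$, one estimator attains $\rho_s(n/\log n)$ for all $s>0$, on every domain. More precisely, we determine the best risk over each class among estimators with a prescribed risk at a flat density. One estimator attains all these bounds simultaneously.

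The form of this trade-off goes back to Lepski (1991) and Brown and Low (1996). Cai and Low (2005) developed it for convex classes in Gaussian white noise. Here $s$ is unbounded, the modulus need not be regular, and the optimal kernels are not known to be concentrated near the target. The main new ingredient is a localisation lemma. It shows that the window can be shrunk and the degree raised at the cost of an absolute constant.

One would like to dispense with the bound on $L$. We construct a domain in $\mathbb R$ on which this is impossible. It is possible under a stability condition weaker than the pointwise Bernstein–Markov property. In particular, the adaptive bound of BK holds without their uniform inequality, and its logarithm is necessary.

**Explicit rates.** Every domain defined by finitely many analytic inequalities satisfies the pointwise Bernstein–Markov property. Its minimax rate is $(n\log^b n)^{-s/(2s+a)}$, where $h^a\log^b(1/h)$ is the order of the local volume. We also solve the ladder for all $s>0$. A last example shows that power-law volume growth alone does not determine the exponent of the rate.

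**Organisation of the paper.** Section 2 defines the estimators and the truncated Christoffel function. Section 3 introduces stability. Section 4 contains the general results. Sections 5 and 6 treat semianalytic domains and two further examples. All proofs are in Appendices A–E.

## 2. Framework

### 2.1. Domain, classes and risk

Let $\mathcal D$ be the closure of a nonempty open subset of $\mathbb R^d$. We write $\|\cdot\|$ for the sup norm and $|\cdot|$ for Lebesgue measure. After a translation and a dilation, the target is $0\in\mathcal D$ and the maximal bandwidth satisfies $h^*\le1$. Put
$$
\mathcal V_h=\mathcal D\cap[-h,h]^d,\qquad V_h=|\mathcal V_h|,\qquad \mathcal V=\mathcal V_{h^*}.
$$
The function $V_h$ is positive and continuous, and it tends to zero with $h$.

Let $\mathcal P_m$ denote the polynomials of total degree at most $m$, and let $m_s$ be the largest integer smaller than $s$. As in BK, $\Sigma(s,L)$ consists of the densities $f$ on $\mathcal D$ for which some $q\in\mathcal P_{m_s}$ satisfies
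$$
|f(u)-q(u)|\le L\|u\|^s,\qquad u\in\mathcal V .
$$
The uniform density $f_0$ on $\mathcal V$ belongs to all these classes.

We observe an i.i.d. sample $X_1,\dots,X_n$ from $f$, with $n\ge3$. For an estimator $\tilde f$ of $f(0)$, set
$$
R_n(\tilde f,f)=\big\{\mathsf E_f(\tilde f-f(0))^2\big\}^{1/2},\qquad
R_n(\tilde f;s,L)=\sup_{f\in\Sigma(s,L)}R_n(\tilde f,f),
$$
and $\mathcal R_n(s,L)=\inf_{\tilde f}R_n(\tilde f;s,L)$. Unless stated otherwise, $C$, $c$ and the constants in $\lesssim$ and $\asymp$ depend only on $\mathcal D,h^*,s,L$.

The next lemma is essentially Lemma 2.2 of BK.

**Lemma 2.1.** *Let $f\in\Sigma(s,L)$, and let $q_k$ be the part of degree at most $k$ of its polynomial $q$. For all $k\ge0$ and $u\in\mathcal V$,*
$$
f(u)\le C,\qquad |f(u)-q_k(u)|\le L\|u\|^s+C\|u\|^{k+1}.
$$

### 2.2. Projection estimators on a window

A *window* is a measurable set $W\subset\mathcal V$ of positive volume. Its Christoffel function at the origin is
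$$
\delta_m(W)=\min_{p\in\mathcal P_m,\ p(0)=1}\frac1{|W|}\int_Wp^2 .
$$
The minimiser $p_W$ is characterised by its orthogonality in $L^2(W)$ to the elements of $\mathcal P_m$ that vanish at $0$. Therefore the kernel $K_{m,W}=p_W\mathbf 1_W/\int_Wp_W^2$ satisfies
$$
\int K_{m,W}\,q=q(0)\quad(q\in\mathcal P_m),\qquad
\|K_{m,W}\|_2^2=\frac1{|W|\delta_m(W)},\qquad
\|K_{m,W}\|_1\le\delta_m(W)^{-1/2}. \tag{2.1}
$$
The corresponding estimator is $\hat f_{m,W}=n^{-1}\sum_iK_{m,W}(X_i)$. The estimators of BK are obtained when $W$ is the intersection of $\mathcal D$ with a centred box.

### 2.3. Truncated Christoffel function

**Definition 2.2.** For $s,T>0$, $m\ge0$ and $0<h\le h^*$, let
$$
I_s^{m,h}(T)=\inf_{p\in\mathcal P_m,\ p(0)=T}\int_{\mathcal V_h}\big(p(u)^2-\|u\|^{2s}\big)_+\,du,
\qquad I_s=I_s^{m_s,h^*}.
$$

**Lemma 2.3 (Extremal window).** *Write $I=I_s^{m,h}$.*

*(a) The infimum is attained. The function $I$ is continuous, and $I(T)/T^2$ is positive and nondecreasing. Moreover, $I(T)\le T^2V_{h\wedge T^{1/s}}$.*

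*(b) Let $p$ be a minimiser, and let $W=\{u\in\mathcal V_h:|p(u)|>\|u\|^s\}$. Then*
$$
\|K_{m,W}\|_2^2\le\frac{T^2}{I(T)},\qquad\int|K_{m,W}(u)|\,\|u\|^s\,du\le T .
$$

For $x>0$, define $\rho_s(x)$ as the unique solution of
$$
x\,I_s(\rho_s(x))=1 .
$$
Part (a) shows that $\rho_s(x)\to0$ as $x\to\infty$, and that
$$
(x|\mathcal V|)^{-1/2}\le\rho_s(x)\le\rho_s(x/A)\le\sqrt A\,\rho_s(x),\qquad A\ge1. \tag{2.2}
$$

The adaptive procedure needs kernels with small support and one additional degree. They are supplied by the following lemma.

**Lemma 2.4 (Localisation).** *There are compact sets $S_1\subset S_2\subset\cdots$ with union $(0,\infty)$, and numbers $\tau_i>0$, such that*
$$
I_s^{\,m_s+1,\ h^*/i}(4T)\ge\min\{\tau_i,\ I_s(T)\},\qquad s\in S_i,\quad T>0 .
$$
*The sets $\{s\in S_i:I_s(T)\ge y\}$ are compact for all $T,y>0$.*

## 3. Stable domains

BK use three geometric conditions.

- $\mathbf{PL}(\nu)$ requires $V_h\asymp h^{d+\nu}$.
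- $\mathbf{PBM}$ requires $\inf_h\delta_m(\mathcal V_h)>0$ for each $m$.
- $\mathbf{BM}$ requires $\sup_{\mathcal V_h}p^2\le C_mV_h^{-1}\int_{\mathcal V_h}p^2$ for each $m$, all $p\in\mathcal P_m$ and all $h$. It implies $\mathbf{PBM}$.

The following weaker condition suffices to reduce the rate to a volume computation.

**Definition 3.1.** The domain is *stable* if, for each $m$, there is $c_m>0$ with the following property. For every $h\le h^*/2$, some window $W_{m,h}\subset\mathcal V_{2h}$ satisfies
$$
|W_{m,h}|\ge V_h,\qquad\delta_m(W_{m,h})\ge c_m .
$$

Under $\mathbf{PBM}$ one can take $W_{m,h}=\mathcal V_h$.

Every cusp $\{0\le x\le1,\ 0\le y\le\varphi(x)\}$ is also stable, provided that $\varphi$ is continuous, nondecreasing and positive on $(0,1]$. Indeed, the window $[h,2h]\times[0,h\wedge\varphi(h)]$ has volume at least $V_h$ and is a linear image of $[1,2]\times[0,1]$. This choice adapts the anisotropic bandwidth used by BK for $\varphi(x)=e^{-1/x}$.

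**Proposition 3.2 (Volume equation).** *For large $n$, let $h_n$ solve $nh_n^{2s}V_{h_n}=1$. On every domain, $\rho_s(n)\ge h_n^s$. If the stability condition holds at degree $m_s$, then $\rho_s(n)\asymp h_n^s$.*

## 4. Main results

No assumption on $\mathcal D$ is made in this section unless it is stated.

### 4.1. Known smoothness

**Theorem 4.1 (Minimax rate).** *For every domain, all $s,L>0$ and all $n\ge3$,*
$$
\mathcal R_n(s,L)\asymp\rho_s(n).
$$
*The rate is attained by $\hat f_{m_s,W}$, where $W$ is the extremal window for $I_s(\rho_s(n))$.*

Together with Proposition 3.2, this contains the minimax rates of BK on regular domains and on the exponential cusp.

### 4.2. Adaptive procedure

The procedure has a parameter $\eta\in[n^{-1/2},1]$, which is the smallest error it aims at. It intersects confidence intervals, following Goldenshluger and Nemirovski (1997). The intervals are centred at medians of means (see Devroye et al., 2016), so no supremum bound on the kernels is needed.

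If $n<24(1+\log n)$ or $|\mathcal V|<n^{-1/2}$, set $\hat f_\eta=0$. Otherwise, proceed as follows.

**Levels.** Put $J=\lfloor\log(1/\eta)\rfloor$ and $T_j=e^j\eta$. We choose a constant $B$ and kernels $K_0,\dots,K_J$ in one of two ways.

*General version.* Fix $\bar L>0$ and let $B=4(\bar L+1)$. Let $i(n)$ be the largest $i\le n$ with $\tau_i\ge(1+\log n)/n$, or $1$ if there is none. Then $i(n)\to\infty$. Set
$$
s_j=\min\{s\in S_{i(n)}:\ nI_s(T_j)\ge1+j\}.
$$
Let $K_j$ be the kernel of Lemma 2.3(b) for $I_{s_j}^{\,m_{s_j}+1,\ h^*/i(n)}(4T_j)$. If the set defining $s_j$ is empty, let $K_j=0$.

*Stable version.* Let $B=1$. Let $h_j$ be the least solution in $(0,h^*/2]$ of $nT_j^2V_h=1+j$, and set
$$
m(j)=\lceil\log T_j/\log h_j\rceil,\qquad K_j=K_{m(j),W_{m(j),h_j}} .
$$
If there is no solution, let $K_j=0$.

**Intervals.** Choose $r_n$ with $V_{r_n}=n^{-1/2}$, and set
$$
\hat F=2+n^{-1/2}\,\#\{i:X_i\in\mathcal V_{r_n}\}.
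$$
For $j\le J$, form $k_j=24(1+j)$ disjoint blocks of $\lfloor n/k_j\rfloor$ observations. Let $\hat\theta_j$ be the median of the block averages of $K_j(X_i)$. Define
$$
\mathcal C_j=[\hat\theta_j-w_j,\ \hat\theta_j+w_j],\qquad
w_j=BT_j+14\,\|K_j\|_2\sqrt{\hat F(1+j)/n},
$$
and $\mathcal C_{J+1}=[0,\hat F]$.

**Selection.** Let $\hat\jmath$ be the least $j$ for which $\mathcal C_j\cap\dots\cap\mathcal C_{J+1}$ is nonempty. The estimator $\hat f_\eta$ is the midpoint of this intersection.

### 4.3. Matching adaptive bounds

Define
$$
\psi_s(n,\eta)=\min\{T\ge\eta:\ nI_s(T)\ge1+\log(T/\eta)\}. \tag{4.1}
$$
The ratio $\{1+\log(T/\eta)\}/T^2$ decreases on $[\eta,\infty)$. By Lemma 2.3(a), the inequality in (4.1) therefore holds for every $T\ge\psi_s(n,\eta)$. All constants below are independent of $\eta$.

**Theorem 4.2 (Adaptive upper bound).** *Let $n\ge3$ and $\eta\in[n^{-1/2},1]$.*

*(a) On every domain, the general version satisfies*
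$$
R_n(\hat f_\eta;s,L)\lesssim(1+\bar L)\,\psi_s(n,\eta)\qquad\text{for all } s>0,\ L\le\bar L .
$$

*(b) On a stable domain, the stable version satisfies $R_n(\hat f_\eta;s,L)\lesssim\psi_s(n,\eta)$ for all $s,L>0$.*

For large $n$, the value $T=n^{-1/2}\vee\rho_s(n/\log n)$ satisfies the inequality in (4.1) with $\eta=n^{-1/2}$. Hence
$$
\psi_s(n,n^{-1/2})\lesssim\rho_s(n/\log n).
$$
Larger values of $\eta$ can reduce the logarithmic loss. For instance, taking $\eta\asymp\rho_{\bar s}(n)$ removes it at $s=\bar s$.

**Theorem 4.3 (Adaptive lower bound).** *Let $s,L>0$, and let $\tilde f$ be any estimator.*

*(a) If $\eta\in[n^{-1/2},1]$ and $R_n(\tilde f,f_0)\le\eta$, then $\eta\vee R_n(\tilde f;s,L)\gtrsim\psi_s(n,\eta)$.*

*(b) Fix $\gamma>0$. If $n$ is large and $R_n(\tilde f,f_0)\le n^{-\gamma}\rho_s(n)$, then $R_n(\tilde f;s,L)\gtrsim\rho_s(n/\log n)$. The constant may depend on $\gamma$.*

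These bounds show that no other procedure can improve the rates of the family $(\hat f_\eta)$.

**Corollary 4.4 (Complete class).** *Fix $\bar L$. For every $n\geq 3$ and every estimator $\tilde f$, there is $\eta\in[n^{-1/2},1]$ such that*
$$
R_n(\hat f_\eta;s,L)\lesssim(1+\bar L)\,R_n(\tilde f;s,L)\qquad\text{for all } s>0,\ L\le\bar L .
$$
*On a stable domain, the stable version has this property for all $s,L>0$, without the factor $1+\bar L$.*

Under $\mathbf{PL}(\nu)$ and $\mathbf{PBM}$, Theorem 4.2(b) gives the rate $(\log n/n)^{s/(2s+d+\nu)}$ for all $s,L>0$. Neither $\mathbf{BM}$ nor knowledge of $\nu$ is required. An estimator attaining this rate at some $s'>s$ satisfies the hypothesis of Theorem 4.3(b), so the logarithm cannot be reduced at $s$.

On the exponential cusp, $\rho_s(n/\log n)\asymp\rho_s(n)\asymp(\log n)^{-s}$. A single estimator is therefore minimax there for all $s,L>0$.

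### 4.4. Unbounded radius

In Theorem 4.2(a), we may let $\bar L=\bar L_n$ tend to infinity arbitrarily slowly. This covers all $(s,L)$ with an arbitrarily slowly growing loss. The loss cannot be removed.

**Theorem 4.5 (The radius bound is necessary).** *There is a domain in $\mathbb R$, with $h^*=1$, on which no sequence of estimators satisfies*
$$
\limsup_{n\to\infty}\frac{R_n(\tilde f_n;s,L)}{\rho_s(n/\log n)}<\infty\qquad\text{for all } s\in(3/2,2),\ L>0 .
$$

**Remark 4.6.** The numbers $\tau_i$ come from a compactness argument, so the tuning of the general version is not explicit. Our results concern the classes $\Sigma(s,L)$. We do not claim that classical Hölder balls have the same rates on every domain.

## 5. Semianalytic domains

The domain is *semianalytic at $0$* if, near $0$, membership in $\mathcal D$ is determined by the signs of finitely many real analytic functions. This includes all domains described by polynomial inequalities.

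**Theorem 5.1.** *A domain that is semianalytic at $0$ satisfies $\mathbf{PBM}$. There are a rational number $a\ge d$ and an integer $0\le b<d$ such that $V_h\asymp h^a\log^b(1/h)$ for small $h$. Consequently, for all $s,L>0$,*
$$
\mathcal R_n(s,L)\asymp(n\log^bn)^{-s/(2s+a)} .
$$
*The stable version with $\eta=n^{-1/2}$ attains $(n\log^{b-1}n)^{-s/(2s+a)}$ for all $s,L>0$. This is optimal in the sense of Theorem 4.3(b).*

The proof uses resolution of singularities. The volume asymptotic is classical (see Watanabe, 2009); the new point is $\mathbf{PBM}$. Related polynomial inequalities appear in Pawłucki and Pleśniak (1986) and in Fefferman and Narasimhan (1995).

Both $\mathbf{PL}$ and $\mathbf{BM}$ can fail in this class.

- The domain $\{0\le y,z\le x\le1,\ yz\le x^4\}$ has sections of area $x^4\{1+2\log(1/x)\}$. Thus $(a,b)=(5,1)$, and $\mathbf{PL}$ fails.
- The domain $\{(x,y)\in[0,1]^2:\ y\le x^2\text{ or }x\le y^5\}$ has $V_h\asymp h^3$. On $\mathcal V_h$, the function $y^2$ has supremum $h^2$ and mean of order $h^4$. Thus $\mathbf{BM}$ fails.

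## 6. Beyond stability

### 6.1. The connected ladder at every smoothness

Fix $\nu>0$, and let $\zeta_j=e^{-j^2}$ and $\omega_j=\zeta_j^{1+\nu}$. The ladder of BK is the closure of the union of the bars $[\zeta_j,\zeta_j+\omega_j]\times[0,1]$, $j\ge2$, and the cusp $\{0<x<1,\ 0<y<e^{-1/x}\}$.

For $s>0$, write $m=m_s$ and fix a large integer $k_0$. Set
$$
B_k=\zeta_{k-m}^{\,s-m}\prod_{i=0}^{m-1}\zeta_{k-i},\qquad
v_k(n)=(n\omega_k)^{-s/(2s+1)},\qquad
\mathfrak r_n=\min_{k\ge k_0}\max\{B_k,v_k(n)\}.
$$

**Theorem 6.1.** *On the ladder, $\mathcal R_n(s,L)\asymp\mathfrak r_n$ for all $s,L>0$ and large $n$. Put $\kappa=2s+2+\nu$ and $\beta=m(2s-m-1)/2$. The lower and upper limits of*
$$
\frac{\log\mathcal R_n(s,L)+(s/\kappa)\log n}{\sqrt{\log n}}
$$
*are $2(1+\nu)\beta/\kappa^{3/2}$ and $2(1+\nu)(\beta+s)/\kappa^{3/2}$, respectively.*

The cases $m=0$ and $m=1$ agree with Theorems 7.3 and 7.4 of BK. By (2.2), the general adaptive estimator with $\eta=n^{-1/2}$ loses at most a factor $\sqrt{\log n}$. It therefore has the same two limits for all $s>0$ and $L\le\bar L$.

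### 6.2. Volume growth alone

**Proposition 6.2.** *For every $\nu>0$, there is a planar domain satisfying $\mathbf{PL}(\nu)$ such that*
$$
\limsup_{n\to\infty}\frac{\log\mathcal R_n(s,L)}{\log n}=-\frac1{4+\nu},\qquad 1<s\le1+\nu,\quad L>0 .
$$

This is the exponent for $s=1$. The volume equation would give the strictly better exponent $-s/(2s+2+\nu)$.

## Appendix A. Proofs of Section *Framework*

### A.1. Proof of Lemma 2.1

Since $f$ is a density, $\int_{\mathcal V}|q|\le1+L|\mathcal V|$. Norms on $\mathcal P_{m_s}$ are equivalent, so the coefficients of $q$ are bounded uniformly over the class. Both claims follow because $\|u\|\le1$ on $\mathcal V$. ∎

### A.2. Proof of Lemma 2.3

**Part (a). Basic properties.** The integral is a continuous convex function of $p$, and it is at least $\int_{\mathcal V_h}p^2-V_h$. Hence the infimum is attained, and $I$ is convex and continuous. A minimiser exceeds $\|u\|^s$ near the origin, so $I(T)>0$.

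For $\lambda\ge1$ we have $(\lambda^2p^2-\|u\|^{2s})_+\ge\lambda^2(p^2-\|u\|^{2s})_+$. This gives $I(\lambda T)\ge\lambda^2I(T)$. The upper bound follows by taking $p\equiv T$.

**Part (b). The window.** On each ray from the origin, $p^2-\|u\|^{2s}$ is analytic away from $0$ and tends to $T^2$ at $0$. Its zeros on the ray are therefore countable, and $\{|p|=\|u\|^s\}$ is a null set.

We may thus differentiate the integral at $p$ in any direction $z\in\mathcal P_m$ with $z(0)=0$. This gives $\int_Wpz=0$. Consequently,
$$
p_W=p/T,\qquad K_{m,W}=Tp\,\mathbf 1_W\Big/\int_Wp^2 .
$$
The first bound follows from $\int_Wp^2\ge I(T)$. The second follows from $\|u\|^s\le|p|$ on $W$. ∎

### A.3. Proof of Lemma 2.4

**Part (a). Choice of the sets.** For $s\in(m,m+1]$, let $\mathcal N_s$ be the space of $p\in\mathcal P_{m+1}$ such that $|p(u)|/\|u\|^s$ is essentially bounded on $\mathcal V$. These finite-dimensional spaces decrease with $s$. Hence $(m,m+1]$ is a finite union of intervals, possibly single points, on which $\mathcal N_s$ is constant.

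It follows that $(0,\infty)$ is a countable union of compact intervals on which both $m_s$ and $\mathcal N_s$ are constant. Let $S_i$ be the union of the first $i$ of them. On each such interval, $s\mapsto I_s(T)$ is an infimum of continuous functions. Its superlevel sets are therefore compact.

It remains to fix one such interval $S\subset(m,m+1]$ and one $h\le h^*$, and to find $\tau>0$ such that
$$
I_s^{m+1,h}(4T)\ge\min\{\tau,I_s(T)\},\qquad s\in S,\quad T>0 .
$$

**Part (b). A limiting polynomial.** Suppose there is no such $\tau$. Then there are $s_k\in S$, $t_k>0$ and $p_k\in\mathcal P_{m+1}$ with $p_k(0)=4t_k$ and
$$
\int_{\mathcal V_h}(p_k^2-\|u\|^{2s_k})_+<\min\{1/k,\ I_{s_k}(t_k)\}. \tag{A.1}
$$
The $p_k$ are bounded in $L^2(\mathcal V_h)$. Along a subsequence, $p_k\to p_\infty$ and $s_k\to s_\infty$. Passing to the limit in (A.1) gives $|p_\infty|\le\|u\|^{s_\infty}$ almost everywhere on $\mathcal V_h$.

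In particular, $p_\infty(0)=0$ and $p_\infty\in\mathcal N_{s_\infty}=\mathcal N_{s^+}$, where $s^+=\max S$. Thus $|p_\infty|\le C\|u\|^{s^+}$ almost everywhere, for some $C\geq 1$.

If $s_k\le s_\infty$, then $|p_\infty|\le\|u\|^{s_k}$. If $s_k>s_\infty$, a weighted geometric mean of the two bounds gives $|p_\infty|\le C^{\theta_k}\|u\|^{s_k}$, with $\theta_k=(s_k-s_\infty)/(s^+-s_\infty)\to0$. In both cases, for large $k$,
$$
|p_\infty|\le2\|u\|^{s_k}\quad\text{almost everywhere on }\mathcal V_h .
$$

**Part (c). Subtracting the limit.** Let $q_k\in\mathcal P_m$ be obtained from $p_k-p_\infty$ by deleting the terms of degree $m+1$. Then $q_k(0)=4t_k$.

The coefficients of $p_k-p_\infty$ tend to zero. For large $k$, the deleted part is therefore at most $\|u\|^{m+1}\le\|u\|^{s_k}$ in absolute value. Likewise, $|q_k|\le h^{m+1}\le\|u\|^{s_k}$ on $\mathcal V\setminus\mathcal V_h$.

Almost everywhere on $\mathcal V_h$, we obtain $|q_k|\le|p_k|+3\|u\|^{s_k}$. By convexity of the square,
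$$
(q_k/4)^2-\|u\|^{2s_k}\le\tfrac14\big(p_k^2-\|u\|^{2s_k}\big).
$$
Using $q_k/4$ in the definition of $I_{s_k}(t_k)$ now contradicts (A.1). ∎

## Appendix B. Proof of Section *Stable domains*

We prove Proposition 3.2. Lemma 2.3(a) gives $I_s(h^s)\le h^{2s}V_h$, so $\rho_s(n)\ge h_n^s$.

For the converse, put $m=m_s$ and restrict the integral defining $I_s(T)$ to $W_{m,h}$. This gives
$$
I_s(T)\ge|W_{m,h}|\,\{c_mT^2-(2h)^{2s}\}.
$$
If $c_mC^2=4^s+1$, then $I_s(Ch^s)\ge h^{2s}V_h$. Hence $\rho_s(n)\le Ch_n^s$. ∎

## Appendix C. Proofs of Section *Main results*

### C.1. A two-point inequality

The last step of the following proof is the constrained risk argument of Brown and Low (1996).

**Lemma C.1.** *There are $\varepsilon,T_*>0$ such that, for every $T\le T_*$ and every estimator,*
$$
R_n(\tilde f;s,L)\ge\frac{\varepsilon T}2-R_n(\tilde f,f_0)\,e^{nI_s(T)/2}.
$$

*Proof.* By Lemma 2.3(a), we can choose $T_*\le1$ so that $I_s(T)\le T^2|\mathcal V|/4$ for $T\le T_*$. Let $p$ attain $I_s(T)$, and put
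$$
g=\operatorname{sgn}(p)\,(|p|-\|u\|^s)_+,\qquad\bar g=\frac1{|\mathcal V|}\int_{\mathcal V}g .
$$
Then $g(0)=T$, $|g-p|\le\|u\|^s$ and $\int_{\mathcal V}g^2\le I_s(T)$. Cauchy–Schwarz gives $|\bar g|\le T/2$. Also $\int_{\mathcal V}p^2\le2|\mathcal V|$, so $p$ and $g$ are bounded on $\mathcal V$, uniformly in $T$.

For a small constant $\varepsilon\le L\wedge|\mathcal V|^{-1/2}$, the function
$$
f_1=f_0+\varepsilon(g-\bar g)\mathbf 1_{\mathcal V}
$$
is therefore a density. It belongs to $\Sigma(s,L)$, with polynomial $f_0(0)+\varepsilon(p-\bar g)$. Moreover,
$$
f_1(0)-f_0(0)\ge\varepsilon T/2,\qquad\int_{\mathcal V}\frac{(f_1-f_0)^2}{f_0}\le I_s(T).
$$
The likelihood ratio of the sample thus has second moment at most $e^{nI_s(T)}$ under $f_0$. By Cauchy–Schwarz,
$$
|\mathsf E_{f_1}\tilde f-f_0(0)|\le R_n(\tilde f,f_0)\,e^{nI_s(T)/2}.
$$
The claim follows because $R_n(\tilde f,f_1)\ge|\mathsf E_{f_1}\tilde f-f_1(0)|$. ∎

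### C.2. Proof of Theorem 4.1

Write $\rho=\rho_s(n)$. By (2.1) and Lemma 2.3(b), the bias of $\hat f_{m_s,W}$ is at most $L\rho$. By Lemmas 2.1 and 2.3(b), its variance is at most $C\rho^2/\{nI_s(\rho)\}=C\rho^2$.

For the lower bound, take $T=T_*\wedge\rho\asymp\rho$ in Lemma C.1. Since $f_0\in\Sigma(s,L)$, we obtain $(1+\sqrt e)R_n(\tilde f;s,L)\ge\varepsilon T/2$. ∎

### C.3. Proof of Theorem 4.2

**Lemma C.2 (Selection).** *Let $A,B\ge1$ and $0\le j_0\le J+1$. Suppose that, for all $f\in\Sigma(s,L)$ and $j_0\le j\le J$,*

1. *$|\int K_jf-f(0)|\le BT_j$;*
2. *$f\le f(0)+1$ wherever $K_j\ne0$;*
3. *$(1+j)\|K_j\|_2^2\le A^2nT_j^2$.*

*Then $R_n(\hat f_\eta;s,L)\lesssim(A+B)T_{j_0}$ for all $n$ larger than a constant depending on $\mathcal D,h^*,s,L$.*

*Proof.* Since $r_n\to0$, Lemma 2.1 with $k=0$ gives $|\mathsf E\hat F-2-f(0)|\le1/2$ for large $n$. The count in $\hat F$ is binomial with mean at most $C\sqrt n$. By Bernstein's inequality, the event
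$$
\Omega=\{f(0)+1\le\hat F\le f(0)+3\}
$$
fails with probability at most $2e^{-c\sqrt n}$. Since $0\le\hat f_\eta\le2+\sqrt n$, its complement contributes at most $C/n\le C\eta^2$ to the squared risk.

For $j_0\le j\le J$, let $\Omega_j$ be the event
$$
\Big|\hat\theta_j-\int K_jf\Big|\le14\,\|K_j\|_2\sqrt{(f(0)+1)(1+j)/n}.
$$
By condition 2, a block average has variance at most $48(1+j)(f(0)+1)\|K_j\|_2^2/n$. Chebyshev's inequality shows that it violates the displayed bound with probability at most $1/4$. If the median violates the bound, at least half of the blocks do. Hoeffding's inequality gives $\mathsf P(\Omega_j^c)\le e^{-k_j/8}\le e^{-3j}$.

Let $N$ be the least $j\in\{j_0,\dots,J+1\}$ such that $\Omega_i$ holds for all $j\le i\le J$. On $\Omega$, condition 1 shows that $f(0)\in\mathcal C_i$ for all $N\le i\le J+1$. Hence $\hat\jmath\le N$, and both $\hat f_\eta$ and $f(0)$ belong to $\mathcal C_N$.

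On $\Omega$, this interval has length at most $C(A+B)T_N$. For $N\le J$ this follows from condition 3, and for $N=J+1$ it follows from $T_{J+1}>1$. Finally,
$$
\mathsf ET_N^2\le T_{j_0}^2+\sum_{j\ge j_0}e^{2(j+1)}\eta^2e^{-3j}\le CT_{j_0}^2 .\qquad∎
$$

We now prove the theorem. Write $\psi=\psi_s(n,\eta)$. Bounded values of $n$ are absorbed into the constant, because $0\le\hat f_\eta\le2+\sqrt n$ and $\psi\ge n^{-1/2}$.

**Part (a). General domains.** Take $n$ so large that $s\in S_{i(n)}$ and $\tau_{i(n)}\ge(1+\log n)/n$. Let $j_0$ be the least $j$ with $T_j\ge\psi$, capped at $J+1$. Then $T_{j_0}\le e\psi$.

For $j_0\le j\le J$ we have $nI_s(T_j)\ge1+j$. Thus $s_j$ is defined and $s_j\le s$. Put $m=m_{s_j}$ and $h=h^*/i(n)$. Since $j\le\log n$, Lemma 2.4 gives
$$
I_{s_j}^{m+1,h}(4T_j)\ge(1+j)/n .
$$
By Lemma 2.3(b), condition 3 holds with $A=4$, and $\int|K_j|\,\|u\|^{s_j}\le4T_j$.

The kernel $K_j$ reproduces $\mathcal P_{m+1}$ and vanishes outside $\mathcal V_h$. Since $s_j\le m+1$, Lemma 2.1 gives, on $\mathcal V_h$,
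$$
|f-q_{m+1}|\le L\|u\|^s+C\|u\|^{m+2}\le(L+Ch)\|u\|^{s_j}.
$$
As $h\to0$ with $n$, the bias is at most $4(L+1)T_j\le BT_j$ for large $n$. Condition 2 also holds for large $n$. Lemma C.2 proves (a).

**Part (b). Stable domains.** Lemma C.2 with $j_0=J+1$ bounds the risk by a constant. We may therefore assume that $\psi$ is smaller than any fixed constant depending on $\mathcal D,h^*,s,L$.

Let $j\le J$ and $T_j\ge\psi$. By (4.1) and Lemma 2.3(a),
$$
\frac{1+j}{nT_j^2}\le\frac{1+\log(\psi/\eta)}{n\psi^2}\le\frac{I_s(\psi)}{\psi^2}\le V_{\psi^{1/s}} .
$$
Thus $h_j$ is defined and $h_j^s\le\psi\le T_j$. It follows that $m(j)\le\lceil s\rceil$. The definition of $m(j)$ also gives $h_j^{m(j)}\le T_j$.

Stability at these finitely many degrees, together with (2.1), yields
$$
\|K_j\|_1\le C,\qquad\|K_j\|_2^2\le C/V_{h_j}=CnT_j^2/(1+j).
$$
This proves condition 3. Condition 2 holds because $h_j\le\psi^{1/s}$ is small. By Lemma 2.1, the bias is at most
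$$
C_1\big(h_j^s+h_j^{m(j)+1}\big)\le C_1\psi+C_1\psi^{1/s}T_j
$$
for some $C_1\ge1$. This is at most $T_j$ when $\psi$ is small and $T_j\ge2C_1\psi$. Apply Lemma C.2 with the least such $j$, capped at $J+1$. ∎

### C.4. Proof of Theorem 4.3 and Corollary 4.4

For $T\ge1$, we have $nI_s(T)\ge nT^2I_s(1)$ and $1+\log(T/\eta)\le nT$. Hence $\psi=\psi_s(n,\eta)$ is bounded by $1\vee I_s(1)^{-1}$.

**Part (a).** Take $T=T_*\wedge\psi\asymp\psi$. If $T\le\eta$, there is nothing to prove. Otherwise $\eta<T\le\psi$, so $nI_s(T)\le1+\log(T/\eta)$. Lemma C.1 gives
$$
R_n(\tilde f;s,L)\ge\varepsilon T/2-\sqrt{e\eta T}.
$$
Either $\eta\ge\varepsilon^2T/(16e)$, or the right-hand side is at least $\varepsilon T/4$.

**Part (b).** Take $T=\rho_s(n/(\gamma\log n))$. For large $n$ we have $\rho_s(n)\le T\le T_*$. Lemma C.1 gives the lower bound $(\varepsilon/2-n^{-\gamma/2})T$. By (2.2), $T\asymp\rho_s(n/\log n)$.

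**Part (c). The corollary.** Let $\eta$ be the point of $[n^{-1/2},1]$ nearest to $R_n(\tilde f,f_0)$. Since $f_0\in\Sigma(s,L)$, Theorem 4.1 and (2.2) give $\eta\lesssim R_n(\tilde f;s,L)$.

If $R_n(\tilde f,f_0)\le1$, part (a) yields $\psi\lesssim R_n(\tilde f;s,L)$. Otherwise the same bound holds because $\psi$ is bounded. Theorem 4.2 completes the proof. ∎

### C.5. Proof of Theorem 4.5

**Part (a). The domain.** Let $\epsilon_0=e^{-4}$ and $\epsilon_k=\exp(-\log^2\epsilon_{k-1})$. Let $(\sigma_k)$ be a sequence of rationals in $(3/2,2)$ that takes each such rational value infinitely often. Set
$$
\ell_k=\epsilon_k^{\sigma_k}\epsilon_{k-1}^{-2},\qquad A_k=[\epsilon_k,\epsilon_k+\ell_k],\qquad
\mathcal D=\{0\}\cup\bigcup_{k\ge1}A_k\cup[2,3].
$$
We have $\epsilon_k^2\le\ell_k\le\epsilon_k$.

For large $k$, abbreviate $\epsilon=\epsilon_k$, $r=\epsilon_{k-1}$, $\ell=\ell_k$ and $\sigma=\sigma_k$. Put
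$$
n=\lceil\epsilon^{-7}\rceil,\qquad N=n/\log n\ge\epsilon^{-6},\qquad\xi=2/\log(1/r).
$$
Then $\epsilon^\xi=r^2$ and $r^{-\xi}=e^2$.

**Part (b). Upper bounds for the rates.** Let $s\in(3/2,2)$, and let $p(x)=T-\lambda x$ attain $I_s(T)$ at $T=\rho_s(N)$. Every subinterval of $A_k\cup A_{k-1}$ of length at least $\epsilon^2/3$ contains a point where
$$
p(x)^2\le x^{2s}+3\epsilon^4\le4x^{2s}.
$$
Choose such points in the first and last thirds of $A_k$, and in $A_{k-1}$. Comparing the values of $p$ gives
$$
|\lambda|\le48\min\{\epsilon^s/\ell,\ r^{s-1}\},\qquad T\le8\epsilon^s+2\epsilon|\lambda| .
$$
Hence $T\le C\epsilon\min\{\epsilon^s/\ell,\,r^{s-1}\}$, with $C$ absolute. In particular, for an absolute constant $C_0$,
$$
\rho_\sigma(N)\le C_0\,\epsilon r^2,\qquad
\rho_s(N)\le C_0\,\epsilon r^{\sigma-1}\quad\text{if }\sigma-2\xi\le s\le\sigma-\xi. \tag{C.1}
$$

**Part (c). Two close densities.** Fix $M>0$, and let $p(x)=Mr^{\sigma-1}(\epsilon-x)$. On $\mathcal V$, define
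$$
f_1=1+p\,\mathbf 1_{A_k},\qquad f_2=1+p\,\mathbf 1_{[0,\epsilon+\ell]} .
$$
Spread the remaining mass of each function uniformly over $[2,3]$. For large $k$, both are densities.

For $x\ge r$ we have $|p(x)|\le Mx^\sigma$. Thus $f_2\in\Sigma(\sigma,M)$, with polynomial $1+p$. On $A_k$, for large $k$,
$$
|p|\le Mr^{\sigma-1}\ell\le r^{-2}\epsilon^\sigma=\epsilon^{\sigma-\xi}.
$$
Thus $f_1\in\Sigma(s,1)$ for every $s\le\sigma-\xi$, with polynomial $1$.

The two densities satisfy $\|f_1-f_2\|_1\le4\epsilon_{k+1}=o(1/n)$, while $f_2(0)-f_1(0)=M\epsilon r^{\sigma-1}$. By Le Cam's two-point inequality, every estimator satisfies, for large $k$ and $s\le\sigma-\xi$,
$$
R_n(\tilde f;s,1)+R_n(\tilde f;\sigma,M)\ge M\epsilon r^{\sigma-1}/4. \tag{C.2}
$$

**Part (d). A category argument.** Suppose that $(\tilde f_n)$ has the property stated in the theorem. For $j\in\mathbb N$, let $E_j$ be the set of $s\in(3/2,2)$ such that
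$$
R_n(\tilde f_n;s,1)\le j\,\rho_s(n/\log n)\quad\text{for all } n\ge j+2 .
$$
These sets cover $(3/2,2)$. By Baire's theorem, some $E_j$ is dense in an open interval $U\subset(3/2,2)$.

Fix a rational $\sigma\in U$ and $M>4jC_0$. Let $k\to\infty$ along indices with $\sigma_k=\sigma$. Since $\xi\to0$, we can choose $s\in E_j\cap[\sigma-2\xi,\sigma-\xi]$ for large $k$. By (C.1) and (C.2),
$$
M\epsilon r^{\sigma-1}/4\le jC_0\,\epsilon r^{\sigma-1}+C_{\sigma,M}\,\epsilon r^2 ,
$$
where $C_{\sigma,M}$ does not depend on $k$. Dividing by $\epsilon r^{\sigma-1}$ and passing to the limit gives $M\le4jC_0$, a contradiction. ∎

## Appendix D. Proofs of Section *Semianalytic domains*

We use Hironaka's (1964) theorem in the following form (see Atiyah, 1970, and Watanabe, 2009, Theorem 2.3).

> Let $g\not\equiv0$ be real analytic near $0\in\mathbb R^d$, with $g(0)=0$. There are a neighbourhood $U$ of $0$, a real analytic manifold $\mathcal M$ of dimension $d$, and a proper analytic map $\pi:\mathcal M\to U$ that is an isomorphism over $U\setminus\{g=0\}$. Each point of $\pi^{-1}(0)$ is the centre of coordinates in which $g\circ\pi$ and the Jacobian determinant of $\pi$ are monomials multiplied by nonvanishing analytic functions.

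### D.1. An inequality for analytic families

**Lemma D.1.** *Let $\mathcal G$ be a finite-dimensional space of functions analytic near $0\in\mathbb R^d$, and let $\beta_1\ge0$. There are $\epsilon,C>0$ such that*
$$
G(0,w')^2\le C\int_0^1G(rz,w')^2z^{\beta_1}\,dz,\qquad G\in\mathcal G,\quad|r|\le\epsilon,\quad\|w'\|\le\epsilon .
$$

*Proof.* Let $\Gamma$ be the vector formed by a basis of $\mathcal G$. The ring of analytic germs is Noetherian, so the module generated by the vectors $\partial_1^k\Gamma$, $k\ge0$, is finitely generated. Hence, for some $N\ge1$,
$$
\partial_1^N\Gamma=\sum_{k<N}c_k\,\partial_1^k\Gamma
$$
on a cube around $0$, with bounded scalar coefficients $c_k$. Every $G\in\mathcal G$ satisfies the same equation.

Put $y(z)=G(rz,w')$ and $Y=\max_{k<N}\sup_{[0,1]}|y^{(k)}|$. For $\epsilon\le1$, the equation gives $|y^{(N)}|\le C\epsilon Y$. Let $P$ be the Taylor polynomial of $y$ at $0$ of degree $N-1$. Then $|y^{(k)}-P^{(k)}|\le C\epsilon Y$ on $[0,1]$ for all $k<N$.

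Equivalence of norms on polynomials of degree less than $N$ yields
$$
Y\le C\epsilon Y+C\|P\|_{L^2(z^{\beta_1}dz)}\le C'\epsilon Y+C\|y\|_{L^2(z^{\beta_1}dz)} .
$$
Choose $\epsilon\le1/(2C')$ and use $|y(0)|\le Y$. ∎

### D.2. Proof of Theorem 5.1

**Part (a). Monomial charts.** Let $g_1,\dots,g_l$ be nonzero analytic functions whose signs determine $\mathcal D$ near $0$. Let $g_0(u)=\sum_iu_i^2$. Apply the resolution theorem to $g=g_0g_1\cdots g_l$. By unique factorisation of analytic germs, each $g_i\circ\pi$ is also a monomial times a nonvanishing function in each chart.

Fix $m$. Around each point of $\pi^{-1}(0)$, choose a small coordinate cube $(-\epsilon,\epsilon)^d$ on which
$$
\|\pi(w)\|\asymp|w^\alpha|,\qquad|\det\pi'(w)|\asymp|w^\beta| .
$$
The integer vectors $\alpha,\beta$ depend on the chart. Since the centre maps to $0$, we may number the coordinates so that $\alpha_1>0$. Then $\pi(0,w')=0$. Take $\epsilon$ small enough for Lemma D.1 to apply to $\{p\circ\pi:p\in\mathcal P_m\}$.

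By properness, finitely many of these cubes cover $\pi^{-1}([-h,h]^d)$ for small $h$. On each open orthant of a cube, every $g_i\circ\pi$ has a constant nonzero sign. Hence $\pi$ is injective there and maps the orthant either into $\mathcal D$ or into its complement.

Retain the orthants $Q$ of the first kind, and identify each with $(0,\epsilon)^d$. Write $Q(h)=\{w\in Q:w^\alpha\le h\}$. For some $C\geq1$, all measurable $\phi\ge0$ and small $h$, a change of variables gives
$$
\sum_Q\int_{Q(h/C)}(\phi\circ\pi)\,w^\beta dw\ \lesssim\ \int_{\mathcal V_h}\phi\ \lesssim\ \sum_Q\int_{Q(Ch)}(\phi\circ\pi)\,w^\beta dw. \tag{D.1}
$$

**Part (b). Volume.** Normalise $w^\beta dw$ to a probability measure on $Q$. The variables $\alpha_i\log(\epsilon/w_i)$ with $\alpha_i>0$ are then independent and exponential, with rates $(\beta_i+1)/\alpha_i$. Let $a_Q$ be the least rate and $b_Q+1$ its multiplicity. The tail of the sum of these variables gives
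$$
\mu_Q(h):=\int_{Q(h)}w^\beta dw\asymp h^{a_Q}\log^{b_Q}(1/h).
$$
Taking $\phi=1$ in (D.1) proves the volume formula. We have $a\ge d$ because $V_h\le(2h)^d$.

**Part (c). Polynomial evaluation.** The sections of $Q(h)$ in the direction $w_1$ are intervals with left endpoint $0$. Apply Lemma D.1 on each section and integrate in $w'$. Since $p(\pi(0,w'))=p(0)$, we obtain
$$
p(0)^2\mu_Q(h)\lesssim\int_{Q(h)}(p\circ\pi)^2w^\beta dw,\qquad p\in\mathcal P_m .
$$
Part (b) shows that $\mu_Q(Ch)\lesssim\mu_Q(h/C)$. Hence (D.1) gives
$$
p(0)^2V_h\lesssim\int_{\mathcal V_h}p^2
$$
for small $h$, with a constant depending on $m$. The inequality extends to all $h\le h^*$, because the right-hand side increases with $h$ and $V_h\le|\mathcal V|$. This proves $\mathbf{PBM}$.

The rates follow from Proposition 3.2 and Theorems 4.1–4.3. ∎

## Appendix E. Proofs of Section *Beyond stability*

### E.1. Proof of Theorem 6.1

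By Theorem 4.1, it suffices to study $\rho_s(n)$. Note that $B_k$ decreases to zero, that $\zeta_k^s\le B_k\le\zeta_{k-m}^s$, and that $\mathfrak r_n\to0$.

**Part (a). Upper bound.** Let $k$ attain the minimum defining $\mathfrak r_n$, and put $H=v_k(n)^{1/s}$. For large $n$, the rectangles
$$
Q_i=[\zeta_{k-i},\zeta_{k-i}+\omega_{k-i}]\times[0,H],\qquad0\le i\le m,
$$
lie in $\mathcal V$. Let $p$ attain $I_s(T)$ at $T=\rho_s(n)$.

Choose one abscissa $x_i$ in each $Q_i$. Consecutive abscissae have ratio at least $2$. Their Lagrange weights at $0$ are therefore bounded by $4^m\lambda_i$, where
$$
\lambda_i=\prod_{l<i}\frac{\zeta_{k-l}}{\zeta_{k-i}}\le1 .
$$
Thus $T\le4^m\sum_i\lambda_i|p(x_i,0)|$. Equivalence of norms gives $|p(x_i,0)|\lesssim H^{-1}\int_0^H|p(x_i,y)|\,dy$.

Average over the $x_i$ and use $|p|\le\|u\|^s+(p^2-\|u\|^{2s})_+^{1/2}$. Since $|Q_i|\ge H\omega_k$, Cauchy–Schwarz yields
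$$
T\lesssim\sum_{i=0}^m\lambda_i\big\{\zeta_{k-i}^s+H^s+(nH\omega_k)^{-1/2}\big\}.
$$
The last two terms in braces both equal $v_k(n)$. Since $s>m$, the sequence $\lambda_i\zeta_{k-i}^s$ increases with $i\le m$, and its last term is $B_k$. Hence $\rho_s(n)\lesssim\mathfrak r_n$.

**Part (b). Lower bound.** Let $T=\mathfrak r_n$, and now choose $k$ with $B_k<T\le B_{k-1}$. The definition of $\mathfrak r_n$ forces $v_k(n)\ge T$, that is, $nT^{2+1/s}\omega_k\le1$. Consider
$$
p(x,y)=T\prod_{i=1}^m(1-x/\zeta_{k-i}).
$$
We bound the integral of $(p^2-\|u\|^{2s})_+$ on four regions, for large $k$.

- For $x\ge\zeta_{k-m-1}$, we have $|p|\le\zeta_{k-m-1}^{s-m}x^m\le x^s$. The contribution is zero.
- On bar $k-i$, with $1\le i\le m$, one factor is at most $\zeta_{k-i}^\nu$ in absolute value and the others are at most $e^{O(k)}$. Also $T\le\zeta_{k-i}^se^{O(k)}$. Hence $|p|\le x^s$, and the contribution is zero.
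- On bars of index at least $k$, we have $|p|\le T$, so only heights $y\le T^{1/s}$ matter. The contribution is at most $CT^{2+1/s}\omega_k$.
- On the part of the cusp with $x\le\zeta_{k-m-1}$, we have $|p|\le Te^{O(k)}$. Its area is at most $\exp(-1/\zeta_{k-m-1})$. Since $T^{1/s}\omega_k\ge\zeta_k^{2+\nu}$, the contribution is $o(T^{2+1/s}\omega_k)$.

Therefore $nI_s(T)\le C$. By (2.2), $\mathfrak r_n\lesssim\rho_s(n)$.

**Part (c). Envelopes.** Define
$$
N_k=B_k^{-(2s+1)/s}\omega_k^{-1},\qquad M_k=B_k^{-(2s+1)/s}\omega_{k+1}^{-1}.
$$
Since $B_k$ decreases and $v_k(n)$ increases in $k$, the profile $\mathfrak r_n$ equals $v_k(n)$ on $[M_{k-1},N_k]$ and $B_k$ on $[N_k,M_k]$. Direct calculation gives
$$
\begin{aligned}
\log B_k&=-sk^2+2\beta k+O(1),\\
\log N_k&=\kappa k^2-2\beta(2s+1)k/s+O(1),\\
\log M_k&=\log N_k+(1+\nu)(2k+1).
\end{aligned}
$$
Hence $\log\mathfrak r_n+(s/\kappa)\log n$ equals $2(1+\nu)\beta k/\kappa+O(1)$ at $N_k$, and $2(1+\nu)(\beta+s)k/\kappa+O(1)$ at $M_k$.

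Between consecutive thresholds, this quantity is affine in $\log n$ with bounded slope. Rounding the thresholds to integers therefore changes it by $O(1)$. Finally, $\sqrt{\log n}\sim\sqrt\kappa\,k$ uniformly on $[M_{k-1},M_k]$. The two limits follow. ∎

### E.2. Proof of Proposition 6.2

Take the sequence $(\epsilon_k)$ of Appendix C.5. For large $k$, the intervals $(\epsilon_k,\epsilon_k^{1/(1+\nu)})$ are disjoint. Set $\gamma(x)=\epsilon_k$ on these intervals and $\gamma(x)=0$ elsewhere. Let $\mathcal D$ be the closure of
$$
\{0<x<1,\ \gamma(x)<y<\gamma(x)+x^{1+\nu}\}.
$$
Since $0\le y\le2x$ on $\mathcal D$, we have $V_h\asymp h^{2+\nu}$.

By Lemma 2.1, $\Sigma(s,L)\subset\Sigma(1,L')$ for some $L'$. Stability at degree zero always holds. Proposition 3.2 and Theorem 4.1 thus give $\mathcal R_n(s,L)\lesssim n^{-1/(4+\nu)}$.

For the lower bound, write $\epsilon=\epsilon_k$ and $\lambda=\epsilon_{k-1}^\nu/3$, and take $p(x,y)=\lambda(\epsilon-y)$. Up to null sets, the following bounds hold on $\mathcal D$.

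- For $x>\epsilon_{k-1}$, we have $|p|\le3\lambda x\le x^{1+\nu}\le x^s$.
- For $\epsilon<x<\epsilon_{k-1}$, the definition of $\gamma$ gives $|p|\le\lambda x^{1+\nu}\le x^s$.
- For $x<\epsilon$, we have $|p|\le\epsilon$.

Hence $I_s(\lambda\epsilon)\le\epsilon^{4+\nu}$. For $n=\lfloor\epsilon^{-4-\nu}\rfloor$, it follows that
$$
\rho_s(n)\ge\lambda\epsilon=n^{-1/(4+\nu)-o(1)},
$$
because $\log\epsilon_{k-1}=o(\log\epsilon_k)$. Theorem 4.1 completes the proof. ∎
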